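\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{On the deleted squares of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R80, 55P60, 57P10, 57R67}

\begin{abstract}
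The deleted square $F_2(M)$ of a closed manifold $M$ is the complement of the diagonal in $M\times M$. It can tell homotopy equivalent manifolds apart, and we ask whether it always remembers the homotopy type of $M$. For orientable manifolds of odd dimension, with arbitrary fundamental group, we prove that it does. In every even dimension $d\ge 8$ it does not: there are arbitrarily many simply connected closed $d$-manifolds, no two of them homotopy equivalent, whose deleted squares are diffeomorphic. The first result comes from Poincar\'e--Lefschetz duality in the deleted square and its covers, the second from localization and surgery.
\end{abstract}

\maketitle

\section{Introduction}
Let $F_n(M)$ be the space of ordered $n$-tuples of distinct points in a closed manifold $M$; the space $F_2(M)$ is the deleted square of $M$. The relation between the homotopy types of $M$ and $F_n(M)$ has mostly been studied in one direction. Levitt \cite{levitt} showed that $F_2(M)$ is a homotopy invariant of $2$-connected manifolds, and Aouina and Klein \cite{AK} that every $F_n(M)$ becomes a homotopy invariant after enough suspensions. Longoni and Salvatore \cite{LS} then discovered that the homotopy equivalent lens spaces $L(7,1)$ and $L(7,2)$ have inequivalent deleted squares. See Idrissi \cite{idrissi} for the present state of this invariance problem.

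The example of \cite{LS} suggests that the deleted square is a finer invariant than the homotopy type. Evans-Lee and Saveliev \cite{ES} investigated how much finer it is for three-dimensional lens spaces. Using Cheeger--Simons characters, they proved that such lens spaces are homotopy equivalent whenever their deleted squares are \cite[Proposition 5.1]{ES}. Is this true of closed manifolds in general? There is no formal reason for it. The analogous statement for Cartesian squares is false, since $L(5,1)$ and $L(5,2)$ have diffeomorphic squares \cite{KS}. Moreover, a homotopy equivalence of deleted squares need not respect the projections to $M$ or a neighborhood of the missing diagonal. Results such as that of Naef and Safronov \cite{NS}, which extracts the Dennis trace of Whitehead torsion from two-point configurations, take this extra structure as given.

We show in this paper that the answer depends on the parity of the dimension. All closed manifolds below are smooth, connected, and of positive dimension.

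\begin{thmA}
Let $M$ and $N$ be closed orientable manifolds with homotopy equivalent deleted squares. Then they have the same dimension $d$ and the same Euler characteristic $\chi$. Furthermore:
\begin{enumerate}
\item if $d\ge 3$, then $M$ and $N$ have the same Postnikov $(d-2)$-type, and in particular isomorphic fundamental groups;
\item if $\chi=0$, and in particular if $d$ is odd, then $M$ and $N$ are homotopy equivalent.
\end{enumerate}
\end{thmA}

By a theorem of Baues and Bleile \cite{BB}, the homotopy type of a closed oriented manifold of dimension $d\ge3$ is determined by its $(d-2)$-type together with the image there of the fundamental class. Theorem A says that the deleted square always retains the first of these. It can lose the second, even if we know it as a smooth manifold with involution.

\begin{thmB}
For every even $d\ge 8$ and every $k$, there are closed simply connected $d$-manifolds $M_1,\ldots,M_k$, no two of which are homotopy equivalent, whose deleted squares are all diffeomorphic. The diffeomorphisms commute with interchanging the two points. In addition, the spaces $F_3(M_i)$ are all homotopy equivalent, and so are the unordered configuration spaces $F_3(M_i)/\Sigma_3$.
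\end{thmB}

For orientable manifolds, the two theorems settle the question in every dimension other than $4$ and $6$, surfaces being determined by $\chi$.

The paper is organized as follows. Sections \ref{S:homology}--\ref{S:covers} prove Theorem A. The deleted square is the interior of a compact manifold bounded by the unit tangent bundle of $M$. A homotopy equivalence forgets this boundary but, by duality, it remembers the homology relative to the boundary, with any coefficients. With coefficients in a field, this locates the diagonal in the cohomology ring. In the universal cover, it locates the diagonal in the fundamental group. Together these give a highly connected map from the unit tangent bundle of $M$ to $N$, and a nowhere zero vector field finishes the proof.

Sections \ref{S:real}--\ref{S:diffeo} prove Theorem B. The examples are connected sums of rational homology spheres with torsion at different primes, and they differ only in the orientations of the summands. Their configuration spaces are assembled from the same local pieces, glued rationally with different signs. In even dimensions, interchanging the two points has degree $-1$ on $F_2(S^d)\simeq S^d$. The signs can therefore be corrected by interchanging the points at some primes but not at others. This is an instance of Zabrodsky's mixing of homotopy types \cite{zabrodsky}. We also use ideas of M\"ullner \cite{mullner} and Raptis \cite{raptis}, as indicated below.


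\section{Homology calculations}\label{S:homology}
We begin by fixing notation and recording the standard description of the cohomology of a deleted square. Closed manifolds are oriented from now on.

\subsection{Deleted squares}
Let $M$ have dimension $d$, and write $M^\circ$ for the complement of an open ball in $M$. Choose a Riemannian metric and a small $\epsilon>0$, and let
\[
C_M=\{(x,y)\in M\times M\mid \dist(x,y)\ge\epsilon\},\qquad S_M=\p C_M.
\]
The involution $(x,y)\mapsto(y,x)$ will be called the \emph{swap}. The interior of $C_M$ is equivariantly diffeomorphic to $F_2(M)$. The projection $\pr_1\colon C_M\to M$ is a bundle with fiber $M^\circ$, and it restricts to the unit tangent bundle $q\colon S_M\to M$. If $d\ge3$, then $\pi_1(C_M)=\pi_1(M)\times\pi_1(M)$ by general position, and $\pi_1(S_M)$ is the diagonal subgroup.

Take coefficients in a field, or in $\Z_{(p)}$ if the cohomology of $M$ has no $p$-torsion. Let $A=H^*(M)$, let $\omega\in A^d$ be the orientation class, and let $D\in(A\otimes A)^d$ be dual to the diagonal $\Delta$. For $a\in A$ write
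\[
a_1=a\otimes1,\qquad a_2=1\otimes a,\qquad \delta a=a_1-a_2,
\]
and note that $\delta(ab)=a_1\cdot\delta b+\delta a\cdot b_2$.

\begin{lemma}\label{L:basic}
The group $I=H^*(C_M,S_M)$ is the kernel of the multiplication $A\otimes A\to A$, which is the ideal generated by the classes $\delta a$. The ring $B=H^*(C_M)$ is $(A\otimes A)/(D)$, and the ideal $(D)$ is a copy of $A$ with degrees raised by $d$. The natural map $I\to B$ is injective in degrees below $d$, and multiplication identifies its cokernel with $A/(\chi(M)\,\omega)$.
\end{lemma}

\begin{proof}
By excision $I=H^*(M\times M,\Delta)$, and restriction to $\Delta$ is the multiplication map, which is onto. In the exact sequence of $(M\times M,C_M)$, the Gysin map $a\mapsto a_1D$ is split injective by integration over the second factor. Its image is $(D)$ because $a_1D=a_2D$. Finally, $D$ restricts on $\Delta$ to the Euler class $\chi(M)\,\omega$.
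\end{proof}

\subsection{Betti numbers}
\begin{lemma}\label{L:betti}
If $F_2(M)\simeq F_2(N)$, then $M$ and $N$ have the same dimension and the same Betti numbers over every field.
\end{lemma}

\begin{proof}
Let $m(u)$ and $n(u)$ be the Poincar\'e polynomials of $M$ and $N$, of degrees $d\le e$, say. Lemma \ref{L:basic} gives $m(m-u^d)=n(n-u^e)$, that is, $(m-n)(m+n)=u^dm-u^en$. If $d<e$, the lowest nonzero coefficient is even on the left and equal to $1$ on the right. Hence $d=e$, and then $(m-n)(m+n-u^d)=0$ gives $m=n$.
\end{proof}

This proves Theorem A for $d\le2$.


\section{Homotopy equivalences and the diagonal}\label{S:heq}
Throughout this section and the next, $d\ge3$ and $h\colon C_M\to C_N$ is a homotopy equivalence, which is not assumed to preserve the boundary. We will study the map
\[
g=\pr_1\circ\, h|_{S_M}\colon S_M\longrightarrow N,
\]
beginning with its effect on cohomology with coefficients in $\F_p$.

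\subsection{Two products}
Let $A=H^*(N)$ and $A'=H^*(M)$, and identify $H^*(C_M)$ with $B=H^*(C_N)$ by means of $h$. Poincar\'e--Lefschetz duality gives isomorphisms of $B$-modules
\[
H^*(C_M,S_M)\cong H_{2d-*}(C_M)\cong H_{2d-*}(C_N)\cong H^*(C_N,S_N)=I.
\]
The natural map $H^*(C_M,S_M)\to H^*(C_M)$ thus becomes a degree preserving $B$-linear map $t\colon I\to B$. By Lemma \ref{L:basic} applied to $M$, it is injective in degrees below $d$, and
\begin{equation}\label{E:coker}
B/t(I)=A'/(\chi\,\omega'),
\end{equation}
where $\omega'$ is the orientation class of $M$. It also satisfies
\begin{equation}\label{E:sym}
t(z)\cdot z'=z\cdot t(z')\quad\text{for all }z,z'\in I,
\end{equation}
since both sides are the cup product of $z$ and $z'$ in $H^*(C_M,S_M)$. We will read \eqref{E:sym} as an identity in $I\subset A\otimes A$.

Let $V$ be the space of indecomposables of $A$ in degrees strictly between $0$ and $d$, and define $V'$ similarly. If $V\ne0$, then $\omega$ is decomposable by duality, so lifts of a basis of $V$ generate $A$. Since $B$ agrees with $A\otimes A$ in degrees below $d$, its indecomposables in those degrees form the space $V\oplus V=V'\oplus V'$. In particular, $V\cong V'$ as graded vector spaces. Define degree preserving linear maps $P,Q\colon V\to V$ by
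\[
t(\delta a)\equiv(Pa)_1-(Qa)_2\quad\text{modulo decomposables.}
\]
They are well defined because of the formula for $\delta(ab)$. The image of $t(I)$ in $V\oplus V$ consists of the pairs $(Pa,-Qa)$. It is also the antidiagonal of $V'\oplus V'$, so its dimension is $\dim V$. Therefore
\begin{equation}\label{E:inj}
\ker P\cap\ker Q=0.
\end{equation}
Composing $h$ with the swap of $C_N$ interchanges $P$ and $Q$ up to sign.

\begin{lemma}\label{L:identity}
For homogeneous $a,b\in V$, the following holds in $V\otimes V$:
\begin{equation}\label{E:PQ}
Pa\otimes b-a\otimes Qb=(-1)^{|a||b|}\,(Pb\otimes a-b\otimes Qa).
\end{equation}
\end{lemma}

\begin{proof}
Lift $a$ and $b$ to $A$ and project the identity $t(\delta a)\cdot\delta b=\delta a\cdot t(\delta b)$ to $V\otimes V$. A term of $t(\delta a)$ or $t(\delta b)$ with both factors of positive degree contributes nothing, because one factor becomes decomposable. With $s=(-1)^{|a||b|}$, the left side gives $-Pa\otimes b-s\,b\otimes Qa$ and the right side gives $-a\otimes Qb-s\,Pb\otimes a$.
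\end{proof}

\subsection{Invertibility}
The next three lemmas show that $P$ and $Q$ are almost always invertible.

\begin{lemma}\label{L:three}
If $\dim V\ge3$, then $P$ and $Q$ are equal to the same nonzero scalar.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $V$, and let $a\neq b$ be basis vectors. Applying to either tensor factor of \eqref{E:PQ} a functional which vanishes on $a$ and $b$, we see that $Pa$ and $Qa$ lie in the span of $a$ and $b$. There are at least two choices of $b$, so $Pa=P_a\,a$ and $Qa=Q_a\,a$ for some scalars $P_a$, $Q_a$. Now \eqref{E:PQ} says that $P_a=Q_b$ whenever $a\ne b$. With three or more basis vectors this forces all the scalars to agree, and they are nonzero by \eqref{E:inj}.
\end{proof}

\begin{lemma}\label{L:two}
If $\dim V=2$, then $P$ and $Q$ are invertible.
\end{lemma}

\begin{proof}
Let $x,y$ be a homogeneous basis with $|x|\le|y|$. Suppose first that $p$ is odd and that one of the two has odd degree. For $a$ of odd degree, \eqref{E:PQ} with $b=a$ gives $Pa\otimes a=a\otimes Qa$, so $Pa=Qa$ is a multiple of $a$. Thus $P$ and $Q$ are diagonal. Since $P_x=Q_y$ and $P_y=Q_x$ by \eqref{E:PQ}, they are the same scalar, which is nonzero by \eqref{E:inj}.

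We may now assume that $p=2$ or that both degrees are even. Then \eqref{E:PQ} says that $P\otimes1$ and $1\otimes Q$ agree on $x\otimes y-y\otimes x$, which means that $Q=\tr P-P$. In particular $\det P=\det Q$. Suppose that this determinant vanishes. Then $c=\tr P$ is nonzero by \eqref{E:inj}. Changing the basis, and applying the swap if necessary, we can arrange that
\[
Px=0,\quad Qx=cx,\quad Py=cy,\quad Qy=0,\qquad |x|\le|y|.
\]

Lift $x$ and $y$ to $A$. There are no decomposables in degree $|x|$, so $t(\delta x)=-cx_2$. Taking the component in $A\otimes1$ of the identity $-cx_2\cdot\delta y=\delta x\cdot t(\delta y)$ shows that $x$ annihilates some lift of $cy$. We may therefore assume that $xy=0$. The element $\delta x\cdot y_2=x_1y_2$ of $I$ is then nonzero, while its image under $t$ is $-cx_2y_2=0$. It follows that $|x|+|y|\ge d$. On the other hand, $A$ is spanned by the powers of $x$ and of $y$, so duality forces $x^2\ne0$ and $y^2\ne0$. Hence $|x|=|y|=d/2$, the algebra $A$ has basis $1,x,y,\omega$, and $t(\delta y)=cy_1$.

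The spaces $I^d$ and $B^d$ have equal dimension and $t$ has a kernel in degree $d$, so it also has a cokernel there. By \eqref{E:coker}, $p$ divides $\chi$. If $p$ were odd, then $d/2$ would be even and $\chi=4$. Therefore $p=2$, $x^2=y^2=\omega$, and $A'=B/(x_2,y_1)$. In this quotient $x_1^2=y_1^2=0$ and $y_2^2=x_2^2=0$. Every class of degree $d/2$ in $A'$ thus has square zero, and the same follows for $B$, which is a quotient of $A'\otimes A'$. But $x_1^2=\omega_1$ is not a multiple of $D$, so it is nonzero in $B$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:one}
If $\dim V=1$, then at least one of $P$ and $Q$ is invertible, and both are if $p$ is odd.
\end{lemma}

\begin{proof}
The first claim is \eqref{E:inj}. Let $p$ be odd. Then $A$ and $A'$ are truncated polynomial algebras of the same height $r\ge3$ on generators of the same even degree $e$. Consequently, the cohomology rings of $N$ and $M$ with $\Z_{(p)}$ coefficients are torsion free and have the form $\Z_{(p)}[x]/(x^r)$ and $\Z_{(p)}[y]/(y^r)$. By Lemma \ref{L:basic},
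\[
H^*(C_N;\Z_{(p)})=\Z_{(p)}[x_1,x_2]\Big/\Big(x_1^r,\;x_2^r,\;\sum_{i=0}^{r-1}x_1^ix_2^{r-1-i}\Big),
\]
and the same presentation holds with generators $y_1,y_2$. The ideal $t(I)$ is generated by the reduction of $y_1-y_2$. We must show that both coordinates of $y_1-y_2$ in the basis $x_1,x_2$ are units.

In degree $re$, the monomials $x_1^ix_2^{r-i}$ with $0<i<r$ are subject to the single relation that their sum is zero. Hence $(ax_1+bx_2)^r=0$ if and only if $\binom ri a^ib^{r-i}$ is independent of $i$ for $0<i<r$. Suppose that this holds with $ab\ne0$. For $r\ge4$ it would imply $\binom r2^2=\binom r1\binom r3$, that is, $3(r-1)=2(r-2)$, which is false. So $r=3$ and $a=b$.

The basis $y_1,y_2$ therefore consists of unit multiples of two of the classes $x_1$, $x_2$ and $x_3=-x_1-x_2$, where $x_3$ can occur only if $r=3$. If it does not occur, we are done. Otherwise $\{y_1,y_2\}=\{cx_i,\,c'x_3\}$ with $i=1$ or $2$. The quadratic relations $x_i^2+x_ix_3+x_3^2=0$ and $y_1^2+y_1y_2+y_2^2=0$ must be proportional, so $c=c'$. Then $y_1-y_2$ is $\pm c(2x_1+x_2)$ or $\pm c(x_1+2x_2)$, and both coordinates are units.
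\end{proof}

\begin{proposition}\label{P:homology}
After composing $h$ with the swap if necessary, the following holds. For every prime $p$ there is an isomorphism $\phi\colon H^{<d}(N;\F_p)\to H^{<d}(M;\F_p)$ such that $g^*=q^*\phi$. In particular, the relative groups $H_j(N,S_M;\Z)$ of the map $g$ vanish for $j\le d-1$.
\end{proposition}

\begin{proof}
By the three lemmas, we can choose whether to apply the swap so that $Q$ is invertible for $p=2$, and it is invertible for odd $p$ with either choice. Let $\phi$ send $a$ to the class of $a_1$ in $B/t(I)=A'/(\chi\,\omega')$. The restriction $B\to H^*(S_M)$ is this quotient map followed by $q^*$, so $g^*=q^*\phi$. Since $Q$ is invertible, $V\oplus0$ and the image of $t(I)$ together span $V\oplus V$. Thus the ring homomorphism $\phi$ is onto in degrees below $d$, and it is bijective there by Lemma \ref{L:betti}.

By the Gysin sequence, $q^*$ is bijective in degrees up to $d-2$ and injective in degree $d-1$. The same is then true of $g^*$ for every $p$. The last claim follows because the groups in question are finitely generated.
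\end{proof}


\section{Universal covers and homotopy fibers}\label{S:covers}
In this section we pass from homology to homotopy and finish the proof of Theorem A. We assume that $h$ is as in Proposition \ref{P:homology} and use integer coefficients unless others are shown. After a homotopy, $h$ is smooth with image in the interior of $C_N$.

\subsection{Homology relative to the boundary}
The following lemma is a form of the homotopy invariance of the dualizing spectrum \cite{klein}. We give a direct proof.

\begin{lemma}\label{L:boundary}
For every fibration $T\to C_N$ there is an isomorphism
\[
H_*(h^*T,\,h^*T|_{S_M})\cong H_*(T,\,T|_{S_N}),
\]
natural with respect to maps of fibrations over $C_N$.
\end{lemma}

\begin{proof}
Embed $C_M$ in the interior of a disk $D^\ell$ with $\ell\ge3$. Together with $h$, this embeds $C_M$ in the interior of $U=C_N\times D^\ell$ with oriented normal bundle of rank $\ell$. Let $U'\subset U$ be a normal disk bundle and $E$ the closure of $U-U'$. The inclusion $U'\subset U$ is a homotopy equivalence. Since $\ell\ge3$, the boundaries of $U$ and $U'$ are connected and have the same fundamental group $\pi$ as $U$. So does $E$, by van Kampen's theorem. Excision gives $H_*(E,\p U';\Z[\pi])=0$, and duality then gives $H_*(E,\p U;\Z[\pi])=0$. Thus $E$ is an $h$-cobordism, and the inclusions
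\[
(U',\p U')\longrightarrow(U,E)\longleftarrow(U,\p U)
\]
are homotopy equivalences of pairs. They remain so after we pull back $T$ along $U\to C_N$. Now apply the Thom isomorphism at both ends.
\end{proof}

\subsection{The fundamental group}
For a set $X$, let $J(X)$ denote the kernel of the augmentation $\Z[X]\to\Z$.

\begin{proposition}\label{P:pi1}
The map $g$ induces an isomorphism of fundamental groups.
\end{proposition}

\begin{proof}
Let $G=\pi_1(M)$ and $H=\pi_1(N)$, and use $h$ to identify $G\times G$ and $H\times H$ with a single group $\Gamma$. Let $\Lambda\subset\Gamma$ be the diagonal of $G\times G$, and let $K=1\times H$. Then $g_*$ is the projection $\Lambda\to\Gamma/K$.

The group $\Gamma$ acts on the sets $G=\Gamma/\Lambda$ and $H$ by two-sided multiplication. These are the sets of boundary components of the universal covers of $C_M$ and $C_N$. Lemma \ref{L:boundary}, applied in degree one to the universal cover, gives an isomorphism of $\Z[\Gamma]$-modules
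\[
J(G)\cong J(H).
\]

The $K$-coinvariants of $J(H)$ are the quotient of the augmentation ideal by its square, and $\Gamma$ acts trivially on this quotient. Hence $\Gamma$ acts trivially on the $K$-coinvariants of $J(G)$, and so also on their quotient $J(K\backslash G)$. But $\Gamma$ is transitive on the orbit set $K\backslash G$, so this set is a single point. Thus $K\Lambda=\Gamma$ and $g_*$ is onto.

Suppose that $\gamma=(u,u)$ is a nontrivial element of $\Lambda\cap K$. It acts on $G$ by conjugation and fixes the nonzero element $u-1$ of $J(G)$. The group $K$ acts freely on $H$, so its elements of infinite order fix no nonzero element of $J(H)$. Therefore $\gamma$ has finite order, and some power of it generates a subgroup $L$ of prime order. The elements $v-1$, with $1\ne v\in G$, form a basis of $J(G)$ which is permuted by $L$. It follows that $H^1(L;J(G))=0$. However, $H^1(L;J(H))$ contains the cokernel of the augmentation $\Z[H]^L\to\Z$, which is $\Z/|L|$ because $L$ acts freely on $H$. This contradiction shows that $g_*$ is injective.
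\end{proof}

\subsection{The homotopy fiber}
\begin{proposition}\label{P:conn}
The map $g\colon S_M\to N$ is $(d-1)$-connected.
\end{proposition}

\begin{proof}
Let $T\to C_N$ be the pull back along $\pr_1$ of the fibration of paths in $N$ ending at a base point. Then $Z=h^*T|_{S_M}$ is the homotopy fiber of $g$. Concatenation with a loop is a self-map of $T$ over $C_N$. Hence $\pi_1(N)$ acts on all the homology groups below, compatibly with Lemma \ref{L:boundary}.

The pair $(T,T|_{S_N})$ is homotopy equivalent to the fiber $(N^\circ,\p N^\circ)$ of $\pr_1$, and the action is the monodromy. The second projection identifies $H_*(N^\circ,\p N^\circ)$ with $\widetilde H_*(N)$, and $H_j(N^\circ)$ with $H_j(N)$ for $j\le d-2$, in all fibers at once. The action on these groups is therefore trivial. By Lemma \ref{L:boundary}, for $j\le d-2$ it is trivial on the two outer terms of the exact sequence
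\[
H_{j+1}(h^*T,Z)\longrightarrow H_j(Z)\longrightarrow H_j(h^*T),
\]
so it is nilpotent on $H_j(Z)$.

By Proposition \ref{P:pi1}, $Z$ is connected with abelian fundamental group. Suppose that $j\le d-2$ is the least integer with $\pi_j(Z)\ne0$. Then $H_j(Z)\ne0$. By the Serre spectral sequence its coinvariants are $H_{j+1}(N,S_M)$, which vanishes by Proposition \ref{P:homology}. This is impossible for a nonzero nilpotent module.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{L:betti} we may assume that $d\ge3$. Both $q\colon S_M\to M$ and $g\colon S_M\to N$ are $(d-1)$-connected, which proves (1).

Let $\chi=0$. Choose a section $s$ of $q$ and let $f=g\circ s\colon M\to N$. This map induces isomorphisms on $\pi_j$ for $j\le d-2$. We claim that $f^*$ is onto with $\F_p$ coefficients for every $p$. In degrees below $d$ it is the isomorphism $\phi$. If $M$ is not an $\F_p$-homology sphere, then $\omega'$ is a product of classes of lower degree, and the claim follows. If it is one, then so is $N$, and $B$ has basis $1,\omega_1$. In this case $\pr_1^*\colon A\to B$ is onto, and so is $s^*\colon B\to A'$ because $s$ is a section of $C_M\to M$. This proves the claim, and hence $\deg f=\pm1$.

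For a map of degree $\pm1$ which is an isomorphism on $\pi=\pi_1$, the maps $H_j(M;\Z[\pi])\to H_j(N;\Z[\pi])$ are split surjective, and their kernels satisfy
\[
K_j\cong H_{j+1}(N,M;\Z[\pi])\cong H^{d-j+1}(N,M;\Z[\pi]);
\]
see \cite[Lemma 2.2]{wall}. In our case $K_j=0$ for $j\le d-2$. The relative homology, and therefore the relative cohomology, thus vanishes in degrees up to $d-1$. This gives $K_j=0$ for $j\ge2$. Since $d\ge3$, all the $K_j$ vanish and $f$ is a homotopy equivalence.
\end{proof}

\begin{remark}
Whatever the value of $\chi$, the section $s$ exists over $M^\circ$, and $g\circ s$ compresses into $N^\circ$ for dimension reasons. If $M$ is simply connected, both punctured manifolds have homology only in degrees up to $d-2$. We conclude that $M^\circ\simeq N^\circ$, so that $M$ and $N$ can differ only in the attaching map of the top cell.
\end{remark}


\section{Geometric realization}\label{S:real}
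We now turn to Theorem B. Fix $d=2m\ge8$, and call a prime $p$ \emph{admissible} if $p\equiv3\pmod4$ and $p>d+1$. For such a prime, $-1$ is not a square in $\F_p$. Also, the stable stems $\pi^s_j$ with $1\le j\le2d$ have no $p$-torsion, since by Serre's theorem the first $p$-torsion occurs at $j=2p-3$. In this section we construct the summands of our examples.

\begin{proposition}\label{P:chiral}
For every admissible $p$ there is a closed, simply connected, stably parallelizable $d$-manifold $X_p$ with the following properties. It is a $\Z[1/p]$-homology sphere, and no automorphism of the graded algebra $H^*(X_p;\F_p)$ which commutes with the Bockstein $\beta$ acts as $-1$ in degree $d$.
\end{proposition}

As in M\"ullner's work on orientation reversal \cite{mullner}, we first find an obstruction in a Postnikov stage and then realize it by bordism and surgery. Here we must also remove all homology away from $p$.

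\subsection{A homology class}
Let $K=K((\Z/p)^n,2)$ and $H=H^2(K;\F_p)$. To a class $\xi\in H_d(K;\Z)$ associate the polynomial function of $x,v,w\in H$ given by
\[
\theta_\xi=\langle x^m,\xi\rangle\quad(m\text{ even}),\qquad
\theta_\xi=\langle x^{m-3}\,\beta v\,\beta w,\xi\rangle\quad(m\text{ odd}).
\]

\begin{lemma}\label{L:class}
One can choose $n$ and $\xi$ so that no $\gamma\in GL(H)$ satisfies $\theta_\xi\circ\gamma=-\theta_\xi$.
\end{lemma}

\begin{proof}
The total degree of $\theta_\xi$ is even, so a scalar $\gamma$ multiplies it by a square and cannot negate it unless it is zero. For even $m$, it therefore suffices to take $n=1$ and let $\xi$ be the image of the fundamental class under a nontrivial map $\mathbb CP^m\to K$.

Let $m$ be odd, $a=m-3\ge2$, and $n=14$. Let $L=S^2\cup_pe^3$. The cellular boundary of the top cell of $L\times L\times L$ is $p$ times an integral $8$-cycle $\eta$. Let $e_1,e_2,e_3$ be the standard generators of $H^2(L\times L\times L;\F_p)$. Then $\langle e_i\,\beta e_j\,\beta e_k,\eta\rangle$ is alternating in $i,j,k$ and equals $\pm1$ for distinct indices.

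Any four linear forms $\ell_0,\ldots,\ell_3$ on $H$ determine a map $\mathbb CP^{a-1}\times L\times L\times L\to K$ which pulls $x$ back to $\ell_0(x)\,c+\sum_i\ell_i(x)\,e_i$, where $c$ generates $H^2(\mathbb CP^{a-1})$. Since $\beta c=0$, the image $\xi$ of $[\mathbb CP^{a-1}]\times\eta$ has
\[
\theta_\xi=\pm\,a\,\ell_0(x)^{a-1}\,(\ell_1\wedge\ell_2\wedge\ell_3)(x,v,w).
\]
As $a<p$, the coefficient is nonzero, and powers of linear forms span $\operatorname{Sym}^{a-1}H^*$. Hence every element of the image $\Theta$ of the multiplication map from $\operatorname{Sym}^{a-1}H^*\otimes\Lambda^3H^*$ to polynomials in $x,v,w$ is of the form $\theta_\xi$.

If $\gamma$ negates $\theta\ne0$, then so do its odd powers. Raising it to a high power of $p$, we may assume that $\gamma$ is semisimple, and it is not a scalar. Over $\overline\F_p$, choose a basis of eigenforms $\ell_1,\ldots,\ell_{14}$ in which $\ell_{13}$ and $\ell_{14}$ have different eigenvalues. The polynomials
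\[
\ell_i(x)^{a-1}\,(\ell_j\wedge\ell_k\wedge\ell_l)(x,v,w),\qquad i<j<k\le12,\quad l\in\{13,14\},
\]
are eigenvectors of $\gamma$ in $\Theta\otimes\overline\F_p$. They are linearly independent because they involve different sets of indices. For each triple $i<j<k$, at most one of the two has eigenvalue $-1$. The $(-1)$-eigenspace of $\gamma$ in $\Theta$ thus has codimension at least $\binom{12}3=220$. There are fewer than $p^{196}$ choices of $\gamma$, so these eigenspaces do not cover $\Theta$. Any nonzero $\theta$ outside their union will do.
\end{proof}

\subsection{Framed surgery}
We recall the standard facts about surgery in the middle dimension of a closed simply connected stably framed manifold $X^{2m}$, $m\ge3$; see \cite{KM}, \cite[Chapters III and IV]{browder} and \cite[Section 5]{ranicki}. If $m$ is even, a class in $\pi_m(X)$ can be killed by framed surgery exactly when its self-intersection number is zero. If $m$ is odd, it can be killed exactly when the Kervaire form, a quadratic refinement of the intersection form on $H_m(X;\F_2)$, vanishes on it. The signature and the Arf invariant of the Kervaire form are framed bordism invariants.

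\begin{proof}[Proof of Proposition \ref{P:chiral}]
Take $K$ and $\xi$ as in Lemma \ref{L:class}. The reduced homology groups of $K$ are finite $p$-groups. Since $p$ is admissible, the Atiyah--Hirzebruch spectral sequence shows that the reduced framed bordism group $\widetilde\Omega^{\rm fr}_d(K)$ maps onto $H_d(K)$. So $\xi$ is represented by a map $X\to K$ from a framed manifold which bounds when the map is ignored. By framed surgery below the middle dimension, we may assume that $X\to K$ is $m$-connected. Then $X$ is simply connected, $\pi_2(X)=\pi_2(K)$, and $H_j(X;\Z[1/p])=0$ for $0<j<m$. By duality and the Hurewicz theorem, $H_m(X;\Z[1/p])$ is free and equals $\pi_m(X)\otimes\Z[1/p]$.

Suppose that this group is nonzero. The signature or Arf invariant of $X$ vanishes, so the unimodular lattice $H_m(X)/\text{torsion}$ contains a primitive vector on which the relevant quadratic form is zero. Its product with some power of $p$ is spherical, and we perform framed surgery on that class. The map to $K$ extends over the trace because $\pi_m(K)=0$, and $\pi_1$ and $\pi_2$ are unchanged because $m\ge4$. The class has a dual over $\Z[1/p]$. Hence the $\Z[1/p]$-homology still vanishes in degrees $0<j<m$, and its rank in degree $m$ drops by two.

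After finitely many steps we reach a $\Z[1/p]$-homology sphere $X_p$ representing $\xi$, with $H^2(X_p;\F_p)=H$. An automorphism of the kind excluded in the proposition would restrict to an element of $GL(H)$ negating $\theta_\xi$.
\end{proof}

\subsection{Connected sums}
Choose distinct admissible primes $p_1,\ldots,p_r$; there are infinitely many to choose from. For a vector of signs $\ep=(\ep_1,\ldots,\ep_r)$, let
\[
M_\ep=\ep_1X_{p_1}\,\#\,\cdots\,\#\,\ep_rX_{p_r},
\]
where the signs indicate orientations. This is a simply connected, stably parallelizable rational homology sphere.

\begin{lemma}\label{L:distinct}
If $M_\ep\simeq M_{\ep'}$, then $\ep'=\pm\ep$.
\end{lemma}

\begin{proof}
The collapse $M_\ep\to X_{p_i}$ has degree $\ep_i$ and is an isomorphism on $\F_{p_i}$-cohomology. A homotopy equivalence of degree $\sigma=\pm1$ therefore induces an automorphism of $H^*(X_{p_i};\F_{p_i})$ which commutes with $\beta$ and acts as $\sigma\ep_i\ep_i'$ in degree $d$. By Proposition \ref{P:chiral}, $\ep'_i=\sigma\ep_i$ for all $i$.
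\end{proof}


\section{Localization of configuration spaces}\label{S:local}
We will next show that, for two or three points, the homotopy type of the configuration space of $M_\ep$ does not depend on $\ep$. Let $\cF_2(M)$ denote the diagram of $\Sigma_2$-spaces $S_M\to C_M$, and let $\cF_3(M)$ denote the $\Sigma_3$-space $F_3(M)$. We work in the homotopy theory of such diagrams in which a map is an equivalence if it is a weak equivalence on each underlying space.

For a subring $R\subset\Q$, a subscript $R$ denotes Bousfield's functorial localization with respect to $H_*(-;R)$, applied to each space of a diagram \cite{bousfield}. It turns $R$-homology equivalences into weak equivalences, and it tensors the homotopy groups of a simply connected space with $R$.

\subsection{Collapsing a summand}
Let $M=X\,\#\,Y$, and let $c\colon M\to X$ collapse $Y^\circ$ to a point $x_0$ and be a homeomorphism elsewhere. The following lemma is a homological version of the argument which Raptis \cite{raptis} used for cell-like maps.

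\begin{lemma}\label{L:collapse}
Let $Y$ be an $R$-homology sphere and $n=2$ or $3$. Then $\cF_n(M)$ and $\cF_n(X)$ are connected by a zigzag of equivariant maps which are $R$-homology equivalences on each space. The zigzag lies over $X$ with respect to $c\circ\pr_1$ and $\pr_1$.
\end{lemma}

\begin{proof}
Take coefficients in $R$. We use the Vietoris--Begle theorem in the following form: a proper surjection of locally compact Hausdorff spaces with acyclic fibers induces an isomorphism on compactly supported sheaf cohomology $H^*_c$.

Let $E\subset F_n(M)$ be the preimage of $F_n(X)$ under $c^n\colon M^n\to X^n$. Let $U\subset X^n$ be open, with preimage $\widetilde U$. We claim that both maps
\begin{equation}\label{E:zigzag}
\widetilde U\cap F_n(M)\longleftarrow\widetilde U\cap E\longrightarrow U\cap F_n(X)
\end{equation}
are homology equivalences. The fibers of $c^n$ are powers of the acyclic space $Y^\circ$. The right hand map is thus a proper degree one map of oriented manifolds which is an isomorphism on $H_c^*$. By duality it is an isomorphism on homology.

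For the left hand map, let $D_M\subset M^n$ and $D_X\subset X^n$ be the complements of the configuration spaces, and let $\widetilde D\supset D_M$ be the preimage of $D_X$. Consider a fiber of $D_M\to D_X$. If two coordinates coincide away from $x_0$, it is a power of $Y^\circ$. Otherwise it is the union of the diagonals in $(Y^\circ)^j$ for some $j\ge2$. Every intersection of these diagonals is a power of $Y^\circ$, so the union is acyclic by Mayer--Vietoris. Hence the maps from $\widetilde U\cap D_M$ and $\widetilde U\cap\widetilde D$ to $U\cap D_X$ are both isomorphisms on $H^*_c$, and
\[
H^*_c\big(\widetilde U\cap(\widetilde D-D_M)\big)=0.
\]
This set is the complement of the open subset $\widetilde U\cap E$ in $\widetilde U\cap F_n(M)$. The left hand map is therefore an isomorphism on $H_c^*$, and so on homology.

Taking $U=X^n$ settles the case $n=3$. For $n=2$, use \eqref{E:zigzag} both for $X^2$ and for an invariant tubular neighborhood $U$ of the diagonal. The diagram $U-\Delta\to F_2(X)$ is equivalent to $\cF_2(X)$. Let $U'\subset\widetilde U$ be an invariant tubular neighborhood of the diagonal of $M$, so that $U'-\Delta\to F_2(M)$ is equivalent to $\cF_2(M)$. Both $U'$ and $\widetilde U$ map to $U\simeq X$ by homology equivalences. By excision and the five lemma, $U'-\Delta\to\widetilde U-\Delta$ is a homology equivalence. This completes the zigzag.
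\end{proof}

\subsection{Rational homology spheres}
Let $M$ be a simply connected rational homology sphere of our even dimension $d$. The fiber $M^\circ$ of $\pr_1\colon C_M\to M$ is rationally acyclic, so $(C_M)_\Q\simeq M_\Q\simeq S^d_\Q$. The diagonal class is $\omega_1+\omega_2$, because $d$ is even. Hence
\begin{equation}\label{E:swap}
\text{the swap acts as $-1$ on $H^d(C_M;\Q)$.}
\end{equation}
Since $\chi(M)=2$, the manifold $S_M$ is a rational homology $(2d-1)$-sphere. Next, $F_3(S^d)$ is homotopy equivalent over $S^d$ to the unit tangent bundle of $S^d$. Lemma \ref{L:collapse} with $X=S^d$ then shows that $F_3(M)_\Q\simeq K(\Q,2d-1)$, and that $\pr_1$ is an isomorphism on $\pi_{2d-1}\otimes\Q$.

\begin{lemma}\label{L:rigid}
Let $M$ and $N$ be two such manifolds. Maps $\cF_2(M)_\Q\to\cF_2(N)_\Q$ which agree on $H^d(C_N;\Q)$ are homotopic. Maps $\cF_3(M)_\Q\to\cF_3(N)_\Q$ which agree on $\pi_{2d-1}$ are homotopic.
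\end{lemma}

\begin{proof}
The space of maps is the homotopy fixed point space of $\Sigma_n$ acting on the space $\mathcal M$ of non-equivariant maps. We claim that the components of $\mathcal M$ are distinguished by the stated invariant, and that each is simply connected with finitely many nonzero homotopy groups, all of them rational vector spaces. The lemma then follows by obstruction theory, because a finite group has no cohomology in positive degrees with coefficients in a rational vector space.

For $n=3$ the claim is clear, since $\mathcal M\simeq\Q\times K(\Q,2d-1)$. For $n=2$, the space $\mathcal M$ fibers over the space of maps $S^d_\Q\to S^d_\Q$. The components of this base are distinguished by the degree. Their homotopy groups are rational and vanish outside degrees $d-1$, $d$ and $2d-1$. The fiber is a space of lifts of a map $(S_M)_\Q\to(C_N)_\Q$ along the principal $K(\Q,d-1)$-fibration $(S_N)_\Q\to(C_N)_\Q$. As $S_M$ is a rational homology $(2d-1)$-sphere, this fiber is empty or a $K(\Q,d-1)$. The claim follows.
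\end{proof}

\subsection{Mixing}
\begin{proposition}\label{P:mix}
For $n=2,3$ and any sign vectors $\ep,\ep'$, the diagrams $\cF_n(M_\ep)$ and $\cF_n(M_{\ep'})$ are equivalent.
\end{proposition}

\begin{proof}
Let $R_i=\Z_{(p_i)}$ for $1\le i\le r$, let $R_0=\Z[1/(p_1\cdots p_r)]$, and set $\ep_0=\ep_0'=1$. For $i\ge1$, the summands other than $X_{p_i}$ form an $R_i$-homology sphere, and the whole connected sum is an $R_0$-homology sphere. Apply Lemma \ref{L:collapse} to both manifolds, with $X=X_{p_i}$ for $i\ge1$ and $X=S^d$ for $i=0$. We obtain equivalences
\[
\psi_i\colon\cF_n(M_\ep)_{R_i}\longrightarrow\cF_n(M_{\ep'})_{R_i},\qquad 0\le i\le r.
\]
With respect to $\pr_1$, the map $\psi_i$ covers an equivalence $(M_\ep)_{R_i}\to(M_{\ep'})_{R_i}$ of degree $\ep_i\ep_i'$.

For $n=2$, the swap is an automorphism of $\cF_2(M_{\ep'})$, because $\Sigma_2$ is abelian. Compose $\psi_i$ with it whenever $\ep_i\ep_i'=-1$. By \eqref{E:swap}, all the $\psi_i$ then agree on $H^d(C_{M_{\ep'}};\Q)$. For $n=3$ no correction is needed: $\pi_{2d-1}(S^d)\otimes\Q$ is spanned by the Whitehead square of the identity, on which a map of degree $\pm1$ acts trivially. In both cases Lemma \ref{L:rigid} shows that the rationalizations of the $\psi_i$ are homotopic.

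A simply connected space $Y$ is naturally the homotopy fiber product of $Y_{R_0},\ldots,Y_{R_r}$ over $Y_\Q$. This follows from the exact sequence
\[
0\longrightarrow\Z\longrightarrow R_0\oplus\cdots\oplus R_r\longrightarrow\Q^r\longrightarrow0,
\]
in which the surjection sends $(x_0,\ldots,x_r)$ to $(x_1-x_0,\ldots,x_r-x_0)$. The same then holds for diagrams of simply connected spaces. The maps $\psi_i$, together with chosen rational homotopies from each $\psi_i$ to $\psi_0$, induce an equivalence of the two homotopy fiber products.
\end{proof}


\section{Diffeomorphisms of deleted squares}\label{S:diffeo}
It remains to promote the homotopy equivalences of Proposition \ref{P:mix} to diffeomorphisms. We will not compute their normal invariants. It is enough to bound the number of possible values independently of $r$.

\subsection{Normal invariants}
We use the following consequence of Wall's $\pi$--$\pi$ theorem \cite[Theorem 3.3 and Section 10]{wall}. Let $W$ be a compact connected smooth manifold of dimension at least $6$, with connected boundary, such that $\pi_1(\p W)\to\pi_1(W)$ is an isomorphism and the Whitehead group of $\pi_1(W)$ vanishes. If two homotopy equivalences of pairs from compact smooth manifolds to $(W,\p W)$ have the same normal invariant in $[W,G/O]$, then their sources are diffeomorphic.

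Let $W_\ep=C_{M_\ep}/\Sigma_2$, and let $W$ be any one of these manifolds. Both $W$ and $\p W$ have fundamental group $\Z/2$, whose Whitehead group is zero, so the result applies. The actions of $\Sigma_2$ are free. Taking homotopy orbits in Proposition \ref{P:mix} therefore gives homotopy equivalences of pairs $f_\ep\colon(W_\ep,\p W_\ep)\to(W,\p W)$.

\begin{lemma}\label{L:bound}
The normal invariants of the maps $f_\ep$ take at most
\[
b_d=2\prod_{j=1}^{d}\,\big|H^j(\mathbb RP^d;\pi^s_j)\big|
\]
different values.
\end{lemma}

\begin{proof}
Let $\lambda$ be the real line bundle associated with the universal cover of $W_\ep$. A trivialization of $TM_\ep\oplus\mathbb R$, used on both factors of $M_\ep\times M_\ep$, gives $TW_\ep\oplus\mathbb R\oplus\lambda\cong(d+1)(\mathbb R\oplus\lambda)$. Hence $f_\ep$ preserves the stable tangent bundle. Its normal invariant maps to zero in $[W,BO]$, and so comes from $[W,G]$.

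The space $G$ has two components, each a simple space with homotopy groups $\pi^s_j$. Thus $[W,G]$ has at most $2\prod_{j=1}^{2d}|H^j(W;\pi_j^s)|$ elements. The coefficient groups here are finite, and they are $R_0$-modules because the primes $p_i$ are admissible. By Lemma \ref{L:collapse} and passage to homotopy orbits, $W$ is $R_0$-homology equivalent to $F_2(S^d)/\Sigma_2\simeq\mathbb RP^d$. This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $r$ with $2^{r-1}\ge k\,b_d$. By Lemma \ref{L:distinct}, no two of the $2^{r-1}$ manifolds $M_\ep$ with $\ep_1=1$ are homotopy equivalent. By Lemma \ref{L:bound}, at least $k$ of the corresponding maps $f_\ep$ have the same normal invariant, so their sources $W_\ep$ are diffeomorphic. The diffeomorphisms lift to equivariant diffeomorphisms of the universal covers $C_{M_\ep}$, whose interiors are the deleted squares. The statements about three points follow from Proposition \ref{P:mix}, since $\Sigma_3$ acts freely.
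\end{proof}

\subsection{Examples and remaining cases}
\begin{example}
For $d=8$, the first two admissible primes are $11$ and $19$. The manifolds $X_{11}\,\#\,X_{19}$ and $X_{11}\,\#\,(-X_{19})$ have homotopy equivalent configuration spaces of two and of three points. They are told apart as follows. Choose nonzero classes $x\in H^2(M;\F_{11})$ and $y\in H^2(M;\F_{19})$, and form the product of Legendre symbols
\[
\left(\frac{\langle x^4,[M]\rangle}{11}\right)\left(\frac{\langle y^4,[M]\rangle}{19}\right).
\]
It depends neither on $x$ and $y$ nor on the orientation, and it takes opposite values on the two manifolds.
\end{example}

\begin{remark}
The diffeomorphisms in Theorem B extend to the boundary, so the manifolds $M_i$ also have diffeomorphic unit tangent bundles. Our arguments leave open the non-orientable case of Theorem A, the dimensions $4$ and $6$ when $\chi\neq0$, and configurations of four or more points. We also do not know whether rational homology spheres are the only closed orientable manifolds whose homotopy type can fail to be determined by the deleted square.
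\end{remark}


\end{document}
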